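\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Growth of finite perturbations in turbulence from the exit scale of the strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine from the Navier-Stokes equations the fastest growth rate of a perturbation of given size $\delta$, for amplification factors close to one. It is bounded above and below by a statistic of a single snapshot: the mean square of the largest scale at which the coarse-grained strain exceeds a threshold. The bounds hold for every velocity field and every viscosity, and they match without logarithmic losses when this statistic scales. In the inviscid limit the rate grows with exponent $2/(p-2)$ in $1/\delta$, where $p$ solves $\zeta_p=p-2$. The exponent is thus $2$ if and only if $\zeta_3=1$. We also give a necessary and sufficient condition for a pure power-law bound. For multifractal states the $\delta^{-2}$ range of the fastest error extends below the Kolmogorov velocity and is followed by a multiscaling range.
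\end{abstract}

\maketitle

The predictability of a turbulent flow is limited by errors of finite size, about which the maximum Lyapunov exponent says little \cite{Lorenz}. Aurell, Boffetta, Crisanti, Paladin and Vulpiani \cite{ABCPV} described such errors by the finite size Lyapunov exponent $\langle 1/T_r\rangle\ln r$, where $T_r$ is the time in which an error grows from $\delta$ to $r\delta$. Identifying $T_r$ with an eddy turnover time, they found in the multifractal model that this exponent scales as $\delta^{-2}$, with no intermittency correction. They also predicted that intermittency shortens the range of this law. The scaling has since been observed in direct simulations \cite{BM}, but the argument for it is still phenomenological \cite{Valadao}.

In this letter we replace the turnover time by a quantity which provably controls error growth in the Navier-Stokes equations, from above and from below. We assume no scaling, no dissipation anomaly and no regularity of the solutions. The invariance found in \cite{ABCPV} then becomes one case of a formula for arbitrary states, and it acquires a converse.

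That errors are produced by the strain follows from their energy balance \cite{Ge}. Rigorous separation rates are known for solutions with singular data at fixed viscosity \cite{Bradshaw} and for boundary layers \cite{VY}. The closest work is that of Armegioiu \cite{Arme}. He characterizes the spread of admissible weak Euler solutions by a variational formula, relates it to approximation by fields of bounded strain, and obtains sharp separation rates for a class of stationary flows by convex integration. Here the separating flows are Navier-Stokes solutions with the given force, and the state is arbitrary.

We work in a periodic box of side $2\pi$ with viscosity $\nu=1/{\rm Re}>0$. The force $f$ is smooth and solenoidal, and the unit of time is such that $\|f(t)\|_{C^2}\le1$. Let $u$ and $v$ be Leray-Hopf solutions with data $u_0$ and $v_0$, and put $w=v-u$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$. Given $u_0$ and $1<r\le2$, let $T_r(\delta)$ be the infimum of the times at which $\|w(t)\|\ge r\delta$, over all such pairs with $\|w(0)\|=\delta$. The growth rate of the fastest error is
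\begin{equation}
\Lambda_r(\delta)=\frac{\ln r}{T_r(\delta)} .
\end{equation}
For each state it bounds from above the quantity averaged in \cite{ABCPV}.

Fix a smooth radial function $\Omega$ supported in $|x|<1/2$, normalized so that the filter
\begin{equation}
\rho(x)=\int_{|x|}^\infty \Omega(s)^2\,s\,ds
\label{filter}
\end{equation}
has unit integral. Put $\rho_\ell(x)=\ell^{-3}\rho(x/\ell)$ and $\ell_j=2^{-j}$ for $j\ge0$. Let $S_j=\rho_{\ell_j}*S$ be the coarse-grained version of the strain $S=(\nabla u_0+\nabla u_0^T)/2$, and $|S_j|$ its Frobenius norm. The {\it exit scale} $\ell_\lambda(x)$ is the largest $\ell_j$ for which $|S_j(x)|>\lambda$, and is zero if there is none. We define
\begin{equation}
E(\lambda)=\lambda^2\int \ell_\lambda^2\,dx,\qquad
E_R(\lambda)=\lambda^2\int_{\lambda\ell_\lambda^2\ge R\nu}\ell_\lambda^2\,dx,\qquad
\bar E(\lambda)=\int_0^\infty E(\mu)\min\Big(1,\frac{\mu}{\lambda}\Big)^{m}\frac{d\mu}{\mu}.
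\label{E}
\end{equation}
Thus $E(\lambda)$ measures the energy of the eddies with strain of order $\lambda$, while $E_R$ keeps only those with local Reynolds number at least $R$. The constant $R\ge1$ depends only on $\Omega$ and is chosen below. The function $\bar E$ is a smoothed envelope of $E$, in which $m\ge6$ is arbitrary. Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $\Omega$ and $m$.

Our main result consists of two statements, valid for every solenoidal $u_0\in L^2$, every $\nu>0$ and every $\lambda\ge1$.

(i) {\it All errors satisfy}
\begin{equation}
\|w(t)\|\le e^{C\lambda t}\big(\|w(0)\|+C\bar E(\lambda)^{1/2}\big)\qquad\text{for } t\le c/\lambda .
\label{stab}
\end{equation}
{\it Consequently}
\begin{equation}
\Lambda_r(\delta)\le C\lambda\qquad\text{if}\quad \bar E(\lambda)\le c\,(r-1)^2\delta^2 .
\label{upper}
\end{equation}

(ii) {\it Suppose $E_R(\lambda)>0$ and put $B=\max(1,\bar E(\lambda)/E_R(\lambda))$. Then}
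\begin{equation}
\Lambda_r(\delta)\ge\lambda/9\qquad\text{if}\quad \delta^2\le c\,E_R(\lambda)\quad\text{and}\quad r-1\le c\,B^{-3/2}.
\label{lower}
\end{equation}
{\it The error that achieves this is explicit, and it does so for every choice of Leray-Hopf solutions.}

The proof uses two classical facts \cite{Classic}. First, a smooth datum $U_0$ generates a smooth solution $U$, which persists as long as $\int\|\nabla U\|_\infty dt$ is finite. Second, every Leray-Hopf solution with the same force obeys
\begin{equation}
\|u(t)-U(t)\|\le \|u_0-U_0\|\exp\int_0^t\|\nabla U\|_\infty\,ds .
\label{ws}
\end{equation}
To prove (i) we remove from $u_0$ the eddies faster than $\lambda$ and compare with the smooth flow that remains. Splitting the datum in this way goes back to Tartar and Calder\'on \cite{Split}, and the removal is a form of Lipschitz truncation \cite{AF}. The difficulty is that a Lipschitz bound is not propagated uniformly in $\nu$, while the usual stronger norms cost a logarithm. We therefore use a norm that sums over scales at each point before taking the supremum. It is built on Peetre's maximal function \cite{Peetre}, and is modelled on the Campanato norm used by Chae and Wolf for the Euler equations \cite{CW}.

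Let $\Delta_j$, $j\ge0$, be Littlewood-Paley projections on $2^{j-1}\le|k|\le2^{j+1}$, whose sum is the identity on fields of zero mean. With $[x]_j=1+2^j|x|$, where $|x|$ is the periodic distance to the origin, define
\begin{equation}
g^{*j}(x)=\sup_y\,|g(y)|\,[x-y]_j^{-1/2},\qquad a_j=2^j(\Delta_jU)^{*j},\qquad N(U)=\sup_x\sum_j a_j(x).
\end{equation}
We say that a Fourier multiplier is of type $j$ if its symbol is a fixed smooth compactly supported function of $2^{-j}k$. Its kernel is bounded by $C_n2^{3j}[x]_j^{-n}$ for every $n$. Since $[x+y]_j\le[x]_j[y]_j$, such a multiplier increases $g^{*j}$ at most by a constant factor. In particular $L\equiv\|\nabla U\|_\infty\le CN(U)$. Note also that $g^{*j}\le\max(1,2^{(k-j)/2})\,g^{*k}$.

We first show that $N$ is propagated. A smooth solution $U$ with pressure $P$ satisfies
\begin{equation}
(\partial_t+U\cdot\nabla-\nu\Delta)\Delta_jU=Q_j\equiv[U\cdot\nabla,\Delta_j]U-\nabla\Delta_jP+\Delta_jf .
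\end{equation}
For fixed $j$ write $U=V+H$ with $H=\sum_{k\ge j-3}\Delta_kU$. Then $\Delta_jV=\Delta_j(V\cdot\nabla V)=0$, and both $\nabla V$ and $\nabla H$ are bounded by $CL$. If $K_j$ is the kernel of $\Delta_j$, incompressibility gives
\begin{align}
[U\cdot\nabla,\Delta_j]H(y)&=\int\nabla K_j(y-z)\cdot\big(U(y)-U(z)\big)\,H(z)\,dz,\nonumber\\
[U\cdot\nabla,\Delta_j]V&=-\Delta_j(H\cdot\nabla V),\\
\nabla\Delta_jP&=-\nabla\Delta^{-1}\Delta_j\,{\rm div}\,[H\cdot\nabla(2V+H)].\nonumber
\end{align}
The maximal function $(\cdot)^{*j}$ of each of these is at most $CLH^{*j}$. Moreover
\[
2^jH^{*j}\le C\sum_{k\ge j-3}2^{(j-k)/2}a_k .
\]
Summing over $j$, we obtain at every point
\begin{equation}
\sum_j2^jQ_j^{*j}\le C(N^2+1),\qquad |\nabla^2P|\le CN^2 .
\label{Q}
\end{equation}

Now fix $t$ and let $X^y_s$ solve $dX=-U(X,t-s)\,ds+\sqrt{2\nu}\,dW$ with $X_0^y=y$, using the same Brownian path for all $y$. Then
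\[
\Delta_jU(y,t)=\mathbb E\Big[\Delta_jU_0(X_t^y)+\int_0^tQ_j(X_s^y,t-s)\,ds\Big].
\]
The noise cancels in differences, so $|X_s^x-X_s^y|\le e^{I}|x-y|$ with $I=\int_0^tL\,ds$. Hence $|g(X^y_s)|\,[x-y]_j^{-1/2}\le e^{I/2}g^{*j}(X_s^x)$ for any $g$. Taking the supremum over $y$ and summing over $j$, we find
\begin{equation}
N(t)\le e^{C\int_0^tN\,ds}\Big[N(0)+C\int_0^t(N^2+1)\,ds\Big].
\end{equation}
By continuity in time, a smooth datum with $N(U_0)\le C\lambda$ therefore generates a smooth solution such that, uniformly in $\nu$,
\begin{equation}
\|\nabla U\|_\infty\le C\lambda,\qquad\|\nabla^2P\|_\infty\le C\lambda^2\qquad\text{for } t\le c/\lambda .
\label{smooth}
\end{equation}

It remains to choose $U_0$. We have $u_0-\langle u_0\rangle=2\Delta^{-1}{\rm div}\,S$, where $\langle u_0\rangle$ is the spatial mean, and $\hat\rho(k)\ge\cos1$ for $|k|\le2$. Thus $\Delta_ju_0=\ell_j\Gamma_jS_j$, where $\Gamma_j$ is a multiplier of type $j$ with the frequency support of $\Delta_j$. Composing it with the Leray projection $\mathbb P$, we may assume that its range is solenoidal. Put $q=m+2\ge8$, let $\sigma_j=|S_j|\,1_{|S_j|\le\lambda}$, and define
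\begin{equation}
b_j(x)=\Big(2^{3j}\int\sigma_j(y)^q\,[x-y]_j^{-q/2}\,dy\Big)^{1/q},\qquad A_j=\sum_{i\le j}b_i .
\end{equation}
Then $\|b_j\|_q\le C\|\sigma_j\|_q$ and $b_j(x)\le[x-y]_j^{1/2}\,b_j(y)$. The sets $G_j=\{A_j\le\lambda\}$ are closed and decrease with $j$. We take
\begin{equation}
U_0=\langle u_0\rangle+\sum_{j\le J}\ell_j\Gamma_jg_j,\qquad g_j=S_j\,1_{|S_j|\le\lambda}\,1_{G_j},
\end{equation}
with $J$ so large that $\|\sum_{j>J}\Delta_ju_0\|^2\le\bar E(\lambda)$. This is possible, since $\bar E(\lambda)=0$ only for constant $u_0$.

To bound $N(U_0)$, fix $x$ and let $d_j$ be its distance from $G_j$. H\"older's inequality and the bound $|g_j|\le\lambda1_{G_j}$ give, respectively,
\[
(\Gamma_jg_j)^{*j}(x)\le Cb_j(x),\qquad(\Gamma_jg_j)^{*j}(x)\le C\lambda(1+2^jd_j)^{-1/2}.
\]
Let $n$ be the last $j\le J$ with $2^jd_j\le1$, or $n=-1$ if there is none. If $n\ge0$ and $y\in G_n$ is nearest to $x$, then $\sum_{j\le n}b_j(x)\le\sqrt2A_n(y)\le\sqrt2\lambda$. For $n<j\le J$ we have $2^jd_j\ge2^{j-n-1}$, so the second bound sums to $C\lambda$. Only neighboring frequency blocks overlap, and therefore $N(U_0)\le C\lambda$.

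To bound the energy removed, note that $A_j^q\le C\sum_{i\le j}2^{j-i}b_i^q$. By Chebyshev's inequality,
\[
\sum_j\ell_j^2\,|\{A_j>\lambda\}|\le C\lambda^{-q}\sum_i\ell_i^2\|\sigma_i\|_q^q .
\]
The blocks are almost orthogonal, so
\begin{equation}
\|u_0-U_0\|^2\le C\bar E(\lambda)+C\sum_j\ell_j^2\int|S_j|^2\min\Big(1,\frac{|S_j|}{\lambda}\Big)^m dx\le C\bar E(\lambda).
\label{cost}
\end{equation}
In the last step we used $s^2\min(1,s/\lambda)^m\le q\int_0^s\mu\min(1,\mu/\lambda)^md\mu$ and $\sum_j\ell_j^2\,1_{|S_j|>\mu}\le\frac43\ell_\mu^2$. Applying (\ref{ws}) to both $u$ and $v$ now gives (\ref{stab}). If $C\bar E^{1/2}\le(\sqrt r-1)\delta$, the error stays below $r\delta$ for a time $c\ln r/\lambda$. This proves (i).

We turn to (ii). Localized perturbations are a standard tool for detecting the instability of smooth flows \cite{WKB}. Short waves, however, are damped early by viscosity, and their growth cannot be followed in a rough flow. We use instead small spinning balls. For a radius $s$ and a unit vector $e$, the solenoidal field $\psi(x)=\lambda\,\Omega(x/s)\,x\times e$ satisfies
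\begin{equation}
\psi\cdot\nabla\psi=\lambda^2s^5\big[\nabla\rho_s-e\,(e\cdot\nabla\rho_s)\big],\qquad\|\psi\|^2=2\lambda^2s^5 .
\label{ball}
\end{equation}
Both identities follow from $\nabla\rho=-\Omega^2x$, which is the reason for the choice (\ref{filter}). For any solenoidal $u$ and a ball centered at $x_0$ we thus have exactly
\begin{equation}
(u,\psi\cdot\nabla\psi)=\lambda^2s^5\;e\cdot(\rho_s*\nabla u)(x_0)\,e .
\label{prod}
\end{equation}
The ball draws energy from the flow through the coarse-grained stretching along its axis, and through nothing else.

Call a pair $(x,\ell_j)$ active if $|S_j(x)|>\lambda$ and $\lambda\ell_j^2\ge R\nu$. Only finitely many scales are active. Going from large scales to small ones, choose a maximal family of active pairs $(x_i,s_i)$ such that
\begin{equation}
|x_i-x_k|\ge4s_k(s_k/s_i)^{1/2}\qquad\text{for } i\ne k,\ s_k\ge s_i .
\label{sep}
\end{equation}
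By maximality, every active $(x,\ell_j)$ lies within $4s_k(s_k/\ell_j)^{1/2}$ of some $x_k$ with $s_k\ge\ell_j$. Hence
\begin{equation}
E_R(\lambda)\le C\lambda^2\sum_k\sum_{\ell_j\le s_k}\ell_j^2\,s_k^3\,(s_k/\ell_j)^{3/2}\le CM,\qquad M\equiv\lambda^2\sum_ks_k^5 .
\end{equation}
The strain at $(x_i,s_i)$ is traceless, so it has a unit eigenvector $e_i$ with eigenvalue larger than $\lambda/\sqrt6$. Let $\psi_i$ be the ball with radius $s_i$ and axis $e_i$.

Let the centers move with the smooth flow constructed above, $\dot x_i=U(x_i,t)$, and put $\Psi(x,t)=\sum_i\psi_i(x-x_i(t))$. We consider times $t\le\tau/\lambda$, where $\tau=8(r-1)$ is small. By (\ref{smooth}), the separation (\ref{sep}) persists with $2$ in place of $4$, and the supports stay disjoint. Thus
\begin{equation}
\|\Psi\|^2=2M,\qquad|\nabla\Psi|\le C\lambda,\qquad\nu\|\Delta\Psi\|\le C_\Omega\lambda\sqrt M/R,
\label{Psi}
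\end{equation}
where $C_\Omega$ depends only on $\Omega$. By (\ref{ws}) and (\ref{cost}), the remainder $\tilde u=u-U$ satisfies $\|\tilde u\|^2\le CBM$.

The essential point is that the production $\Pi(t)=(u,Z)$, with $Z=\Psi\cdot\nabla\Psi$, persists although $u$ is rough. By (\ref{prod}), $\Pi(0)\ge\lambda M/\sqrt6$. We claim that
\begin{equation}
|\dot\Pi|\le CB\lambda^2M .
\label{persist}
\end{equation}
Consider first $(U,Z)$. With $\rho_i=\rho_{s_i}(x-x_i(t))$, the equation for $\nabla U$ gives
\[
\frac d{dt}\int\rho_i\nabla U=\int\rho_i\big[\nabla f-(\nabla U)^2-\nabla^2P\big]+\int\big[(U-\dot x_i)\cdot\nabla\rho_i+\nu\Delta\rho_i\big]\nabla U .
\]
This is at most $C\lambda^2$, by (\ref{smooth}) and $\nu/s_i^2\le\lambda$. By (\ref{prod}), the derivative of $(U,Z)$ is then at most $C\lambda^2M$.

For the other part write $(\tilde u,Z)=(\tilde u,\Phi)$, with $\Phi=\mathbb PZ=Z-\nabla\chi$. The weak equation for $\tilde u$ reads
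\begin{equation}
\frac d{dt}(\tilde u,\Phi)=(\tilde u,\partial_t\Phi+U\cdot\nabla\Phi+\nu\Delta\Phi)-(\tilde u\cdot\nabla U,\Phi)+(\tilde u,\tilde u\cdot\nabla\Phi).
\label{rem}
\end{equation}
We have $\|Z\|\le C\lambda\sqrt M$. Since $|U-\dot x_i|\le C\lambda s_i$ on the $i$th ball, we also have $\|\partial_tZ+U\cdot\nabla Z\|+\nu\|\Delta Z\|\le C\lambda^2\sqrt M$. Modulo gradients, $U\cdot\nabla\nabla\chi=-(\nabla U)^T\nabla\chi$. The first two terms of (\ref{rem}) are therefore bounded by $C\lambda^2\sqrt BM$.

The last term is bounded by $C\lambda^2BM$ once we know that $|\nabla\Phi|\le C\lambda^2$. This is where the strong separation (\ref{sep}) is needed. Since $Z={\rm div}(\Psi\otimes\Psi)$ and the kernel of $\nabla\mathbb P\,{\rm div}$ decays with the power $-5$,
\[
|\nabla\Phi(x)|\le C\lambda^2\sum_i\big(1+|x-x_i|/s_i\big)^{-5}\le C\lambda^2\sum_jz_j^{-2}.
\]
Here $(z_j-1)\ell_j$ is the distance from $x$ to the nearest center with $s_i=\ell_j$, and we used that these centers are $2\ell_j$ apart. For two occupied scales $k<j$, the triangle inequality gives $2\ell_k2^{(j-k)/2}\le2\ell_k\max(z_j,z_k)$. At most $2n+1$ scales thus have $z_j\le2^n$, and $\sum_jz_j^{-2}\le C$. This proves (\ref{persist}).

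Now take $w(0)=\alpha\Psi(\cdot,0)$ with $0<\alpha\le1$. Its size $\delta=\alpha\sqrt{2M}$ can be any number with $\delta^2\le cE_R(\lambda)$. Suppose that $\|w(t)\|<r\delta$ for all $t\le\tau/\lambda$. Let $Y$ equal $u-\dot x_i$ on the $i$th ball and zero elsewhere, so that $\|Y\|^2\le CBM$. Testing the difference of the two equations against $\Psi$ gives
\begin{equation}
\frac d{dt}(w,\Psi)=(w,Y\cdot\nabla\Psi)+(Y,w\cdot\nabla\Psi)+(w,w\cdot\nabla\Psi)+\nu(w,\Delta\Psi).
\label{test}
\end{equation}
The right side is at most $C\alpha\lambda\sqrt BM$ in absolute value. Hence $\alpha(w,\Psi)\ge(1-C\tau\sqrt B)\delta^2$, and the deviation $\xi=w-\alpha\Psi$ satisfies
\[
\|\xi\|^2=\|w\|^2-2\alpha(w,\Psi)+\delta^2\le C\tau\sqrt B\,\delta^2 .
\]
By incompressibility, $(\Psi,Y\cdot\nabla\Psi)=(\Psi,w\cdot\nabla\Psi)=0$ and $(Y,Z)=\Pi$. Thus (\ref{test}) becomes
\[
\frac d{dt}(w,\Psi)=\alpha\Pi+(\xi,Y\cdot\nabla\Psi)+(Y,\xi\cdot\nabla\Psi)+(\xi,w\cdot\nabla\Psi)+\nu(w,\Delta\Psi).
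\]
Using (\ref{Psi}) and (\ref{persist}), we arrive at
\begin{equation}
\frac d{dt}(w,\Psi)\ge\alpha\lambda M\Big[\frac1{\sqrt6}-CB\tau-C\tau^{1/2}B^{3/4}-\frac{3C_\Omega}{R}\Big].
\end{equation}
Fix $R=\max(1,30C_\Omega)$. For $\tau\le cB^{-3/2}$ the bracket exceeds $1/4$. At $t=\tau/\lambda$ we then have $(w,\Psi)\ge2\alpha M(1+\tau/8)$, so that $\|w\|\ge r\delta$, a contradiction. Therefore $T_r(\delta)\le8(r-1)/\lambda$, which gives (\ref{lower}) and completes the proof.

The two bounds match whenever $E$ scales, with or without a pure power law. Let $F(\lambda)$, $\lambda\ge1$, satisfy $F(1)=1$ and $0<\theta_1\le-d\ln F/d\ln\lambda\le\theta_2$. Suppose that
\begin{equation}
E(\lambda)\le K_0F(\lambda)\quad\text{for }\lambda\ge1,\qquad E_R(\lambda)\ge F(\lambda)/K_0\quad\text{for }1\le\lambda_0\le\lambda\le\lambda_1 .
\label{hyp}
\end{equation}
{\it Then there is $r_0>1$, depending only on $K_0,\theta_1,\theta_2$, such that for $1<r\le r_0$}
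\begin{equation}
\lambda/K\le\Lambda_r(\delta)\le K\lambda,\qquad\text{where } F(\lambda)=\delta^2\ \text{ and }\ K\lambda_0\le\lambda\le\lambda_1 .
\label{match}
\end{equation}
{\it The constant $K$ depends only on $r,K_0,\theta_1,\theta_2$, and not on the Reynolds number.} Indeed, take $m>\theta_2$. Since $E(\mu)\le C\mu^2$ always, (\ref{hyp}) bounds $\bar E$ by a multiple of $F$, so $B$ is bounded on $[\lambda_0,\lambda_1]$. It suffices to apply (\ref{upper}) at a large multiple of $\lambda$ and (\ref{lower}) at a small one.

In the inviscid limit the scaling hypothesis can be dropped. Fix $u_0$ and put $\Lambda^0_r=\liminf_{\nu\to0}\Lambda_r$. {\it Let $0<\theta_1<\theta<\theta_2$, and suppose only that $E(\lambda)=O(\lambda^{-\theta_1})$. Then, for $1<r\le r_0(\theta_1,\theta_2)$,}
\begin{equation}
\limsup_{\delta\to0}\,\delta^{2/\theta}\Lambda_r^0(\delta)<\infty\quad\Longleftrightarrow\quad\sup_\lambda\,\lambda^\theta E(\lambda)<\infty .
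\label{iff}
\end{equation}
Take again $m>\theta_2$. If the right side holds, then $\bar E=O(\lambda^{-\theta})$ and (\ref{upper}) gives the left side. If it fails, choose $\mu_0$ with $\mu_0^\theta E(\mu_0)$ as large as we please, and put
\[
\omega(\mu)=\min\big[(\mu/\mu_0)^{\theta_1},(\mu/\mu_0)^{\theta_2}\big].
\]
The product $E\omega$ is bounded. Let $\lambda$ be a point where it is at least half its supremum. Since $\omega(\mu)\le(\mu/\mu_0)^\theta$, we have $\lambda^\theta E(\lambda)\ge\mu_0^\theta E(\mu_0)/2$. In particular $\lambda$ is large and $E(\lambda)$ is small. Moreover $E(\mu)\le2E(\lambda)\omega(\lambda)/\omega(\mu)$ for all $\mu$, whence
\[
\bar E(\lambda)\le2E(\lambda)\Big[\frac1{\theta_1}+\frac1{m-\theta_2}\Big].
\]
For small $\nu$ we have $E_R(\lambda)\ge E(\lambda)/2$, so $B$ is bounded in terms of $\theta_1$ and $\theta_2$. At $\delta^2=cE(\lambda)/2$, the bound (\ref{lower}) gives $\delta^{2/\theta}\Lambda_r^0(\delta)\ge\frac19[c\lambda^\theta E(\lambda)/2]^{1/\theta}$. This is arbitrarily large, which proves (\ref{iff}).

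We can now express the scaling exponent through the structure functions. For a bounded nonconstant field $u_0$ let
\[
\zeta_p=\liminf_{\ell\to0}\frac{\ln\sup_{|y|\le\ell}\|u_0(\cdot+y)-u_0\|_p^p}{\ln\ell},
\]
which is concave in $p$ by H\"older's inequality. {\it Suppose that $\zeta_2>0$ and that $\zeta_p=p-2$ has a root $p_*>2$. Then, for $1<r\le r_0(p_*)$,}
\begin{equation}
\beta\equiv\limsup_{\delta\to0}\frac{\ln\Lambda^0_r(\delta)}{\ln(1/\delta)}=\frac{2}{p_*-2}.
\label{beta}
\end{equation}
{\it In particular, $\beta=2$ if and only if $\zeta_3=1$.}

To see this, let $\theta_*$ be the supremum of the $\theta$ for which $E=O(\lambda^{-\theta})$. For $p>2$,
\begin{equation}
\lambda^{p-2}E(\lambda)\le\sum_j\ell_j^2\|S_j\|_p^p\le C_p\int_0^\infty\mu^{p-3}E(\mu)\,d\mu .
\end{equation}
We have $\|S_j\|_p\le C\ell_j^{-1}\sup_{|y|\le\ell_j}\|u_0(\cdot+y)-u_0\|_p$. So the sum converges if $\zeta_p>p-2$, and then $\theta_*\ge p-2$. Conversely, the integral converges if $2<p<2+\theta_*$. In that case $\|\Delta_ju_0\|_p\le C\ell_j\|S_j\|_p=O(\ell_j^{1-2/p})$, which implies $\zeta_p\ge p-2$. By concavity, $\zeta_p-p+2$ is positive on $[2,p_*)$ and negative beyond. Thus $\theta_*=p_*-2$, and (\ref{beta}) follows from (\ref{iff}) with $\theta_1=\theta_*/2$ and $\theta_2=2\theta_*$.

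For $\zeta_p=hp$, formula (\ref{beta}) gives the dimensional value $\beta=1/h-1$. For $\zeta_3=1$ it gives the exponent of \cite{ABCPV}, whatever the other $\zeta_p$ may be.

The pure law $\delta^{-2}$, on the other hand, does not follow from a Kolmogorov bound on the third-order structure function. Let $\sigma$ be a smooth function supported in $(-2,2)$, with $\sigma(s)=s$ for $|s|\le1$. For $n=n_0,2n_0,4n_0,\dots$ put $\mu_n=2^{4n}$. Consider a shear flow $u_0=(a(x_2),0,0)$ whose profile contains, for each such $n$ and each $4n\le j\le5n$, exactly $2^{3j}/\mu_n^3$ translates of $\mu_n\ell_j\sigma(x_2/\ell_j)$. Their total length is at most $C\sum_n4^{-n}$, so for large $n_0$ they can be placed disjointly.

The bumps of size $\ell_j$ contribute at most $C\ell_j^{-2/3}\min(|y|,\ell_j)$ to the $L^3$ norm of an increment. Summing over $j$ gives $\|u_0(\cdot+y)-u_0\|_3^3\le C|y|$, and hence $\theta_*\ge1$. However, $|S_j|=\mu_n/\sqrt2$ on an interval of length $\ell_j$ in the middle of each bump. Each $j$ therefore adds $c/\mu_n$ to $E(\mu_n/2)$, and $\mu_nE(\mu_n/2)\ge cn$. By (\ref{iff}), $\delta^2\Lambda_r^0(\delta)$ is unbounded for $r$ close to one.

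Since (\ref{match}) holds at finite viscosity, it also shows where the scaling ends. Here, and only here, we use a model, and only for the statistics of the snapshot. In the multifractal description \cite{Multi}, the strain at scale $\ell$ is $\ell^{h-1}$ on a volume fraction $\ell^{3-D(h)}$. This holds down to the fluctuating cut-off $\eta(h)={\rm Re}^{-1/(1+h)}$, below which the field is smooth \cite{Cutoff}. The exit scale at such points is $\lambda^{-1/(1-h)}$, provided that $\lambda\le{\rm Re}^{(1-h)/(1+h)}$. Power counting gives
\begin{equation}
F(\lambda)\sim\max_h\ \lambda^{-[2h+3-D(h)]/(1-h)},
\label{mf}
\end{equation}
where the maximum is over the $h$ that meet this proviso. When $\zeta_3=1$ we have $D(h)\le3h+2$, with equality at $h_3=d\zeta_p/dp|_{p=3}$. Thus $F\sim1/\lambda$ as long as $h_3$ is allowed, and for larger $\lambda$ the maximum lies at the largest allowed $h$. On any interval $h_1\le h\le h_3$ where $p=D'(h)$ is bounded, the local exponent of $F$ is $(p+\zeta_p)/2-1$, which is bounded and increases with $\lambda$. Continuing $F$ as a power law beyond $h_1$ thus only overestimates (\ref{mf}).

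For states that obey the model in the sense of (\ref{hyp}), the result (\ref{match}) then reads
\begin{equation}
\Lambda_r(\delta)\sim\delta^{-2}\qquad\text{for }\ \delta\gtrsim\delta_3\equiv{\rm Re}^{-(1-h_3)/[2(1+h_3)]} .
\end{equation}
Below $\delta_3$ there is a multiscaling range, given parametrically by
\begin{equation}
\Lambda_r\sim{\rm Re}^{(1-h)/(1+h)},\qquad\delta^2\sim{\rm Re}^{-[2h+3-D(h)]/(1+h)},\qquad h_1\le h\le h_3 .
\label{idr}
\end{equation}
Intermittency makes $h_3<1/3$, so $\delta_3$ is {\it smaller} than the Kolmogorov velocity ${\rm Re}^{-1/4}$. The threshold ${\rm Re}^{-h_3/(1+h_3)}$ of \cite{ABCPV} is larger than it. Both thresholds refer to the same eddies. The threshold of \cite{ABCPV} is their velocity, whereas in the $L^2$ norm this velocity is multiplied by the square root of their volume fraction. For the fastest error, intermittency therefore lengthens the $\delta^{-2}$ range. This does not conflict with the numerical test of \cite{ABCPV}, which follows typical errors in a shell model without spatial structure.

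We note that $\ell_\lambda$ is an analogue, for the strain, of the exit distances introduced for velocity increments in \cite{Exit}. The exponent in (\ref{mf}) is familiar from the multifractal theory of Lagrangian velocity increments \cite{Borgas}. What (i) and (ii) add is that this statistic controls the Eulerian error in the equations of motion.

In conclusion, the fastest error of size $\delta$ grows at the rate $\lambda$ for which $\lambda^2\int\ell_\lambda^2\,dx$ is of order $\delta^2$, in the precise sense of (\ref{upper}), (\ref{lower}) and (\ref{match}). The upper bound applies to every error. The lower bound concerns a specially prepared error and amplification factors close to one. We have not shown that an error selected by the dynamics attains this rate, nor that the lower bound persists for $r=2$. For the same reason, the rates above ${\rm Re}^{1/2}$ in (\ref{idr}) are finite-time rates and do not determine the maximum Lyapunov exponent. Since $E(\lambda)$ can be read from one velocity field, the first of these questions can be tested by comparing it with measured error growth.

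\begin{thebibliography}{99}

\bibitem{Lorenz} E. N. Lorenz, Tellus {\bf 21}, 289 (1969); C. E. Leith and R. H. Kraichnan, J. Atmos. Sci. {\bf 29}, 1041 (1972).

\bibitem{ABCPV} E. Aurell, G. Boffetta, A. Crisanti, G. Paladin and A. Vulpiani, Phys. Rev. Lett. {\bf 77}, 1262 (1996); see also J. Phys. A {\bf 30}, 1 (1997).

\bibitem{BM} G. Boffetta and S. Musacchio, Phys. Rev. Lett. {\bf 119}, 054102 (2017).

\bibitem{Valadao} V. de Jesus Valad\~ao, E. Aurell, G. Boffetta, M. Cencini, S. Musacchio and A. Vulpiani, arXiv:2607.24715.

\bibitem{Ge} J. Ge, J. Rolland and J. C. Vassilicos, arXiv:2310.01126.

\bibitem{Bradshaw} Z. Bradshaw and P. Phelps, arXiv:2206.03534; Z. Bradshaw, arXiv:2312.11353; Z. Bradshaw and J. Hudson, arXiv:2508.00714.

\bibitem{VY} A. F. Vasseur and J. Yang, arXiv:2303.05236.

\bibitem{Arme} V. Armegioiu, arXiv:2612.45491.

\bibitem{Classic} J. Leray, Acta Math. {\bf 63}, 193 (1934); J. Serrin, in {\it Nonlinear Problems}, edited by R. E. Langer (University of Wisconsin Press, Madison, 1963), p. 69; A. J. Majda and A. L. Bertozzi, {\it Vorticity and Incompressible Flow} (Cambridge University Press, 2002), Chap. 3.

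\bibitem{Split} L. Tartar, J. Funct. Anal. {\bf 9}, 469 (1972); C. P. Calder\'on, Trans. Amer. Math. Soc. {\bf 318}, 179 (1990).

\bibitem{AF} E. Acerbi and N. Fusco, Arch. Ration. Mech. Anal. {\bf 86}, 125 (1984).

\bibitem{Peetre} J. Peetre, Ark. Mat. {\bf 13}, 123 (1975).

\bibitem{CW} D. Chae and J. Wolf, arXiv:1904.08676.

\bibitem{WKB} S. Friedlander and M. M. Vishik, Phys. Rev. Lett. {\bf 66}, 2204 (1991); A. Lifschitz and E. Hameiri, Phys. Fluids A {\bf 3}, 2644 (1991).

\bibitem{Multi} R. Benzi, G. Paladin, G. Parisi and A. Vulpiani, J. Phys. A {\bf 17}, 3521 (1984); G. Parisi and U. Frisch, in {\it Turbulence and Predictability in Geophysical Fluid Dynamics and Climate Dynamics}, edited by M. Ghil et al. (North-Holland, Amsterdam, 1985), p. 84.

\bibitem{Cutoff} G. Paladin and A. Vulpiani, Phys. Rev. A {\bf 35}, 1971 (1987); U. Frisch and M. Vergassola, Europhys. Lett. {\bf 14}, 439 (1991).

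\bibitem{Exit} M. H. Jensen, Phys. Rev. Lett. {\bf 83}, 76 (1999); L. Biferale, M. Cencini, D. Vergni and A. Vulpiani, Phys. Rev. E {\bf 60}, R6295 (1999).

\bibitem{Borgas} M. S. Borgas, Phil. Trans. R. Soc. Lond. A {\bf 342}, 379 (1993).

\end{thebibliography}
\end{document}
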